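\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Cp}{\operatorname{Cap}}

\begin{document}

\title{On the polar sets of a multilevel super-Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $k$-level super-Brownian motion is the critical binary superprocess whose spatial motion is the $(k-1)$-level process, level $0$ being Brownian motion in $\R^d$. Let $\cG$ be the closed space-time support of its aggregated measure. For all $d,k\ge1$ we show that
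$$\PP(\cG\cap A\neq\emptyset)\asymp \Cp_{d-2k}(A)$$
uniformly over the compact subsets $A$ of a compact box in $(0,\infty)\times\R^d$, where $\Cp_{d-2k}$ is the Riesz capacity of the parabolic metric. This identifies the polar sets of the graph, of the range and of the support at a fixed time, including in the critical dimensions. We also prove that, on survival, the set occupied during a compact set of times $D$ has Hausdorff dimension $d\wedge(2k+2\dim D)$.
\end{abstract}

\section{Introduction and Main results}
\subsection{Introduction}

A multilevel super-Brownian motion models a population in which individuals branch, colonies of individuals are copied or destroyed as a whole, and the same may happen to colonies of colonies. We begin with its definition.

For a Polish space $E$, let $M_F(E)$ be the space of finite measures on $E$ with the weak topology. We write $\nu(f)=\int f\,d\nu$ and $|\nu|=\nu(1)$. By a \emph{diffusion} we mean a conservative Borel strong Markov process with continuous paths in a Polish space. If $\xi$ is a diffusion in $E$ with semigroup $(T_t)$, the \emph{superprocess over $\xi$} is the Markov process $X$ in $M_F(E)$ such that, for bounded Borel $f\ge0$,
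\begin{equation}\label{laplace}
\EE_\nu\big[e^{-X_t(f)}\big]=e^{-\nu(V_tf)},\qquad V_tf+\int_0^tT_{t-s}\big[(V_sf)^2\big]\,ds=T_tf .
\end{equation}
It is again a diffusion; see Fitzsimmons \cite{Fitz} and Dawson and Perkins \cite[Chapter 2]{DP}. The construction can therefore be repeated. Let $X^0=W$ be standard Brownian motion in $E_0=\R^d$. For $j\geq1$, let $X^j$ be the superprocess over $X^{j-1}$, with state space $E_j=M_F(E_{j-1})$. We call $X^k$ the \emph{$k$-level super-Brownian motion}. Thus $X^1$ is the usual super-Brownian motion, and $X^2$ is also known as the super-2 process.

The positions of the individuals are recorded by the \emph{aggregated measure}, a measure on $\R^d$ defined recursively by
$$\bar x:=\delta_x\quad(x\in E_0),\qquad \bar\nu:=\int_{E_{j-1}}\bar z\,\nu(dz)\quad(\nu\in E_j).$$
We fix $k\ge1$ and denote by $\bar X_t$ the aggregated measure of $X^k_t$, and by $S_t$ its closed support. The \emph{graph} $\cG$ is the closure of $\{(t,x):t>0,\ x\in S_t\}$ in $(0,\infty)\times\R^d$. The \emph{range} over a set of times $D\subset(0,\infty)$ is
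$$\cR(D):=\{x\in\R^d:(t,x)\in\cG\text{ for some }t\in D\}.$$
A deterministic set is \emph{polar} for one of these random sets if the two are almost surely disjoint. Our purpose is to find all compact polar sets, for every $d$ and $k$.

For $k=1$ the answer is classical. Dawson, Iscoe and Perkins \cite{DIP} estimated the probability of hitting a small ball, and Perkins \cite{Per90} showed that sets of positive capacity are hit. The converse is due to Dynkin \cite{Dyn91,Dyn92}, who related polar sets to the removable singularities of semilinear equations studied by Baras and Pierre; see \cite{BP} for the parabolic case. Delmas and Dhersin \cite{DD} obtained two-sided capacity bounds for the graph and for the support at a fixed time.

Multilevel branching was introduced by Dawson, Hochberg and Wu \cite{DHW} and Dawson and Hochberg \cite{DH}, and much of its theory concerns large times. For $k=2$, Wu \cite{Wu} proved local extinction when $d\le4$, Gorostiza, Hochberg and Wakolinger \cite{GHW} proved persistence when $d>4$, and Etheridge \cite{Eth} studied conditioning on survival. The work closest to ours is that of Dawson, Hochberg and Vinogradov \cite{DHV1,DHV2} on path properties of super-2 processes and their supports. To our knowledge, no necessary and sufficient condition for polarity has been given for any $k\ge2$.

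That sets of positive capacity are hit follows from a second moment computation, as for $k=1$. The difficulty lies in the converse. The probability that a set stays empty is still governed by an equation of the form \eqref{laplace}. For $k\ge2$, however, this equation is posed on a space of measures, and the Sobolev inequalities behind the removable singularity theorems do not apply there.

We replace test functions by families of weights attached to the Brownian path. The weights collected by any path that reaches the target add up to at least one, and each weight is known some time before the target is reached. Part of this spare time can be used to carry the weight from one level to the next, at a cost given by the extinction probability of Feller's diffusion. The nonlinear equation is needed only once, at the top level. This last step is a pathwise form of the test function method of \cite{BP}. It is also a continuous analogue of Lyons' capacity bound for percolation on trees \cite{Lyons}, with capacity expressed through extremal length \cite{Duffin}.

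\subsection{Main Results}

Put $w_0\equiv1$ on $E_0$ and $w_j(\nu):=|\bar\nu|^2+\nu(w_{j-1})$ for $\nu\in E_j$. Throughout, $\PP$ is the law of $X^k$ started from a fixed $\mu\in E_k$ satisfying
\begin{equation}\label{init}
\bar\mu\neq0,\qquad w_k(\mu)<\infty .
\end{equation}
For example, $\mu$ may be any of $\delta_x,\ \delta_{\delta_x},\ \delta_{\delta_{\delta_x}},\dots$, according to the value of $k$.

We give $\R\times\R^d$ the parabolic metric $\varrho((s,x),(t,y)):=|t-s|^{1/2}\vee|x-y|$. For $\gamma\in\R$ and $r\geq 0$, set
$$K_\gamma(r):=\begin{cases}1\vee r^{-\gamma},&\gamma>0,\\ 1+\log^+(1/r),&\gamma=0,\\ 1,&\gamma<0.\end{cases}$$
The energy of a probability measure $\sigma$ and the capacity of a compact set $A$ are
$$\cE_\gamma(\sigma):=\iint K_\gamma(\varrho(z,z'))\,\sigma(dz)\sigma(dz'),\qquad \Cp_\gamma(A):=\Big[\inf_{\sigma(A)=1}\cE_\gamma(\sigma)\Big]^{-1}.$$
We use the same notation in $\R^d$, with the Euclidean distance in place of $\varrho$. Let $B(L)$ be the closed ball of radius $L$ about the origin. The relation $f\asymp g$ means that $C^{-1}g\le f\le Cg$ for a finite constant $C$.

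Our first theorem concerns the graph.

\begin{theorem}\label{thgraph}
Let $d,k\ge1$, $0<a<b<\infty$ and $L>0$. For all compact $A\subset[a,b]\times B(L)$,
$$\PP(\cG\cap A\ne\emptyset)\asymp\Cp_{d-2k}(A),$$
with constants depending only on $d,k,a,b,L$ and $\mu$.
\end{theorem}

The index $d-2k$ can be understood by counting ancestors. At each level, a unit of mass leaves about $1/s$ surviving lines after time $s$. The population at time $t$ should thus descend from about $s^{-k}$ individuals alive at time $t-s$, whose families have diameter about $\sqrt s$. Letting $t$ vary contributes one more factor $1/s$, as the next result confirms.

\begin{theorem}\label{thspace}
Let $d,k,a,b,L$ be as above and let $t\in[a,b]$. For all compact $F\subset B(L)$,
$$\PP(S_t\cap F\neq\emptyset)\asymp\Cp_{d-2k}(F),\qquad \PP\big(\cR([a,b])\cap F\neq\emptyset\big)\asymp\Cp_{d-2k-2}(F),$$
with constants depending only on $d,k,a,b,L$ and $\mu$.
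\end{theorem}

\begin{remark}
For $\gamma<d$ and $0<r\le1$ one has $\Cp_\gamma(B(r))\asymp1/K_\gamma(r)$. Hence, as $r\to0$,
$$\PP(S_t\cap B(r)\ne\emptyset)\asymp\begin{cases}r^{d-2k},&d>2k,\\ 1/\log(1/r),&d=2k,\\ 1,&d<2k.\end{cases}$$
The same holds for $\cR([a,b])$ with $k+1$ in place of $k$. In particular, the super-2 process hits a given point at a given time if and only if $d\le3$, and hits it at some positive time if and only if $d\le5$.
\end{remark}

\begin{remark}
By Theorem \ref{thspace}, the range of the $k$-level process and the fixed time support of the $(k+1)$-level process hit every compact subset of $B(L)$ with comparable probabilities. Theorem \ref{thgraph} also shows that, for compact $D\subset(0,\infty)$ and $x\in\R^d$, we have $\PP(x\in\cR(D))>0$ if and only if $D$ has positive Euclidean capacity of index $d/2-k$.
\end{remark}

The last theorem gives the size of the occupied sets. Here $\dim$ denotes Euclidean Hausdorff dimension.

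\begin{theorem}\label{thdim}
Let $D\subset(0,\infty)$ be compact and nonempty. Almost surely on $\{\bar X_{\max D}\ne0\}$,
$$\dim\cR(D)=d\wedge(2k+2\dim D).$$
For each $t>0$ we have $\dim S_t=d\wedge2k$ almost surely on $\{\bar X_t\neq0\}$. Moreover, $\dim\cR((0,\infty))=d\wedge(2k+2)$ almost surely.
\end{theorem}

\begin{remark}
The case $k=1$ of these theorems is not new; see the papers cited above and, for the dimension of $\cR(D)$, Serlet \cite{Serlet}. In view of \cite{DHV1,DHV2}, we also claim no priority for the value of $\dim S_t$ when $k=2$.
\end{remark}

Section \ref{secpre} recalls what we need about historical processes and proves two estimates, one for moments and one for energies. Section \ref{secgraph} develops the method of weights and proves Theorem \ref{thgraph}. Theorems \ref{thspace} and \ref{thdim} are deduced in Sections \ref{secspace} and \ref{secdim}. The letters $c,C$ denote positive finite constants that may change from line to line.

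\section{Preliminaries}\label{secpre}

Let $\xi$ be a diffusion in $E$, realized on $C(\R_+,E)$ with its canonical filtration $(\cF_t)$ and laws $(\Pi_z)_{z\in E}$. For a measure $\nu$ on $E$, put $\Pi_\nu:=\int\Pi_z\,\nu(dz)$. Let $X$ be the superprocess over $\xi$. The first lemma is standard; see \cite[Chapters 2 and 5]{Li}.

\begin{lemma}\label{standard}
Let $\nu\in M_F(E)$.

(i) For Borel $F,G\ge0$ we have $\EE_\nu[X_s(F)]=\nu(T_sF)$ and
$$\EE_\nu[X_s(F)X_s(G)]=\nu(T_sF)\,\nu(T_sG)+2\int_0^s\nu\big(T_r[T_{s-r}F\cdot T_{s-r}G]\big)\,dr .$$

(ii) For bounded Borel $f\ge0$ on $[0,T]\times E$,
$$\EE_\nu\Big[\exp\Big(-\int_0^TX_t(f(t,\cdot))\,dt\Big)\Big]=e^{-\nu(u(0,\cdot))},$$
where $u$ is bounded, Borel and nonnegative, and
$$u(t,z)=\Pi_z\Big[\int_t^T(f-u^2)(s,\xi_{s-t})\,ds\Big].$$
\end{lemma}

The path process $(t,\xi_{\cdot\wedge t})$ is a diffusion, and the superprocess $H$ over it is the \emph{historical process} of $\xi$. Identifying $z\in E$ with the constant path $z$ at time $0$, we can start $H$ from any $\nu\in M_F(E)$. Let $\QQ_\nu$ be the resulting law. Under $\QQ_\nu$ we regard $H_t$ as a measure on $C(\R_+,E)$ carried by the paths stopped at time $t$. For the next lemma, see \cite{DP} and \cite[Sections II.8 and III.1]{Per02}. The constant in (ii) corresponds to the normalization \eqref{laplace}.

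\begin{lemma}\label{hist}
Let $0\le s<t$ and $\Gamma\in\cF_s$. Then

(i) $\QQ_\nu[H_s(\Gamma)]=\Pi_\nu(\Gamma)$;

(ii) $\QQ_\nu\big(H_t(\Gamma)=0\mid H_r,\ r\le s\big)=\exp\{-H_s(\Gamma)/(t-s)\}$.
\end{lemma}

We shall need to keep the history at every level. Say that a diffusion $\xi'$ in $E'$ \emph{projects onto} $\xi$ through a continuous map $\pi:E'\to E$ if $T'_t(f\circ\pi)=(T_tf)\circ\pi$ for all bounded Borel $f$. In that case uniqueness in \eqref{laplace} gives $V'_t(f\circ\pi)=(V_tf)\circ\pi$. So the superprocess over $\xi'$ projects onto the superprocess over $\xi$ through the image measure map $\pi_*$. Also, a path process projects onto its underlying diffusion through $(t,\omega)\mapsto\omega_t$.

Now let $Y^0=W$, and let $Y^j$ be the historical process of $Y^{j-1}$. By induction, $Y^j$ projects onto $X^j$ through the map $\pi_j$, where $\pi_0$ is the identity and $\pi_j(H)$ is the image of $H$ under $(t,\omega)\mapsto\pi_{j-1}(\omega_t)$. Let $\iota_0$ be the identity. For $\nu\in E_j$, let $\iota_j\nu$ be the image of $\nu$ under $\iota_{j-1}$, viewed as a measure on constant paths at time $0$. We write $\QQ^j_\nu$ for the law of $Y^j$ started from $\iota_j\nu$. Under $\QQ^j_\nu$, the process $\pi_j(Y^j)$ is a copy of $X^j$ started from $\nu$. The aggregated measure of $\pi_j(Y^j_t)$ is denoted by $\bar Y^j_t$.

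The integral of a nonnegative lower semicontinuous function is lower semicontinuous in the measure. Hence $\nu\mapsto\bar\nu(U)$ is lower semicontinuous on $E_j$ for every open $U\subset\R^d$, and so
\begin{equation}\label{lsc}
t\mapsto\bar X_t(U)\ \text{ is lower semicontinuous.}
\end{equation}

We turn to moments. Let $p_t$ be the Brownian transition density and $P_t$ its semigroup. Lemma \ref{standard}(i) and induction give
\begin{equation}\label{mean}
\EE_\nu\big[\bar X^j_t(f)\big]=\bar\nu(P_tf),\qquad \nu\in E_j,\ f\ge0 .
\end{equation}
For $\varepsilon\in(0,1]$, put $\bar X^{\varepsilon}(t,x):=\bar X_t(p_\varepsilon(\cdot-x))$.

\begin{lemma}\label{twopoint}
Let $0<a<b$. There is a constant $C$ such that, for all $\varepsilon\in(0,1]$ and $z,z'\in[a,b]\times\R^d$,
$$\EE\big[\bar X^\varepsilon(z)\bar X^\varepsilon(z')\big]\le CK_{d-2k}(\varrho(z,z')).$$
\end{lemma}

\begin{proof}
For bounded $f,h\ge0$ and $\nu\in E_j$, let $M_j(s,f,h)(\nu):=\EE_\nu[\bar X^j_s(f)\bar X^j_s(h)]$. Then $M_0(s,f,h)=P_s(fh)$. By Lemma \ref{standard}(i) and \eqref{mean},
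$$M_j(s,f,h)(\nu)=\bar\nu(P_sf)\,\bar\nu(P_sh)+2\int_0^s\nu\big(M_{j-1}(r,P_{s-r}f,P_{s-r}h)\big)\,dr .$$
Induction and Fubini's theorem yield, for $j\ge1$,
\begin{align}\label{moment}
M_j(s,f,h)(\nu)\le{}&(1+2s)^jw_j(\nu)\,\|P_sf\|_\infty\|P_sh\|_\infty\nonumber\\
&+\frac{2^j}{(j-1)!}\int_0^sv^{j-1}\,\bar\nu\big(P_{s-v}[P_vf\cdot P_vh]\big)\,dv .
\end{align}

Let $z=(s,x)$ and $z'=(t,y)$ with $s\le t$, and write $\varrho=\varrho(z,z')$. By the Markov property and \eqref{mean}, the expectation in the lemma equals $M_k(s,f,h)(\mu)$ with $f=p_\varepsilon(\cdot-x)$ and $h=p_{\varepsilon+t-s}(\cdot-y)$. By \eqref{init}, the first term in \eqref{moment} and the part $v\ge a/2$ of the integral are bounded by a constant. For $v<a/2$ the measure $\bar\mu P_{s-v}$ has a uniformly bounded density. The rest of the integral is therefore at most
$$C\int_0^{a/2}v^{k-1}p_{2v+2\varepsilon+t-s}(x-y)\,dv\le C\int_{t-s}^{a+b+2}v^{k-1}p_v(x-y)\,dv .$$
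For $v\ge t-s$ we have $p_v(x-y)\le C(v\vee\varrho^2)^{-d/2}$. Finally,
$$\int_0^{a+b+2}v^{k-1}(v\vee\varrho^2)^{-d/2}\,dv\le CK_{d-2k}(\varrho).\qedhere$$
\end{proof}

The last lemma writes energies as sums over scales. Set $r_n:=2^{-n/2}$ and, for a probability measure $\sigma$,
$$q_\sigma(r):=(\sigma\otimes\sigma)\{(z,z'):\varrho(z,z')\le r\}.$$

\begin{lemma}\label{energy}
(i) For $\lambda\ge1$ we have $q_\sigma(\lambda r)\le Cq_\sigma(r)$, where $C$ depends only on $d$ and $\lambda$.

(ii) Fix $\gamma\in\R$, $n_0\ge0$ and a bounded set. Uniformly over the probability measures $\sigma$ on this set,
$$\cE_\gamma(\sigma)\asymp\sum_{n\ge n_0}r_n^{-\gamma}q_\sigma(r_n).$$
Both statements also hold in $\R^d$ with the Euclidean distance.
\end{lemma}

\begin{proof}
Tile the space by boxes $Q$ of duration $r^2$ and spatial side $r/\sqrt d$. Each box lies within distance $\lambda r$ of a bounded number of boxes. Since $2\sigma(Q)\sigma(Q')\le\sigma(Q)^2+\sigma(Q')^2$,
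\begin{equation}\label{boxes}
q_\sigma(\lambda r)\le C\sum_Q\sigma(Q)^2\le Cq_\sigma(r).
\end{equation}
For (ii), integrate the relation $K_\gamma(r)\asymp1+\sum_{n\ge n_0}r_n^{-\gamma}\ind_{\{r\le r_n\}}$ against $\sigma\otimes\sigma$. The term $1$ can be absorbed, because (i) gives $1\le Cq_\sigma(r_{n_0})$ on a bounded set. The Euclidean statements are the special case of measures on $\{0\}\times\R^d$.
\end{proof}

\section{Proof of Theorem \ref{thgraph}}\label{secgraph}

The upper bound rests on a proposition which reduces the problem to one about a single Brownian path. A dyadic interval of generation $n$ is a set $I=[i2^{-n},(i+1)2^{-n})$. We write $|I|$ for its length, $\ell(I)$ for its left endpoint, and
$$\tau(I):=\ell(I)-2|I| .$$
For a subset $O$ of a space-time product, $O_t$ denotes its section at time $t$.

\begin{proposition}\label{weights}
Let $T<\infty$, let $O\subset(0,T)\times\R^d$ be open, and let $\cI$ be a family of dyadic intervals with $\tau(I)\ge0$. For $I\in\cI$, let $y_I\ge0$ be an $\cF_{\tau(I)}$-measurable functional of the Brownian path. Suppose that for every $x\in\R^d$ and $t\in(0,T)$,
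\begin{equation}\label{admissible}
\sum_{I\in\cI:\,t\in I}y_I\ge1\qquad\Pi_x\text{-a.s. on }\{(t,W_t)\in O\}.
\end{equation}
Then
$$\PP(\cG\cap O\neq\emptyset)\le4k^k\sum_{I\in\cI}|I|^{-k}\,\Pi_{\bar\mu}\big[y_I^2\big].$$
\end{proposition}

The proof uses two lemmas, both valid for an arbitrary diffusion $\xi$ in $E$ and any $\nu\in M_F(E)$. The first one moves a weight up by one level.

\begin{lemma}\label{lift}
Let $0\le s<s'$, and let $y$ be an $\cF_s$-measurable functional with values in $[0,\infty]$. Let $y^*$ be the essential supremum of $y$ with respect to $H_{s'}$. Then
$$\QQ_\nu\big[(y^*)^2\big]\le\frac{\Pi_\nu[y^2]}{s'-s}.$$
Moreover, for each $t>s'$, we have $H_t(y>y^*)=0$ $\QQ_\nu$-almost surely.
\end{lemma}

\begin{proof}
For $\lambda\geq0$ we have $\{y^*>\lambda\}=\{H_{s'}(y>\lambda)>0\}$. In particular $y^*$ is a Borel function of $H_{s'}$. By Lemma \ref{hist},
$$\QQ_\nu(y^*>\lambda)=\QQ_\nu\Big[1-e^{-H_s(y>\lambda)/(s'-s)}\Big]\le\frac{\Pi_\nu(y>\lambda)}{s'-s}.$$
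Integrating against $2\lambda\,d\lambda$ proves the first claim.

Next apply Lemma \ref{hist}(ii) between the times $s'$ and $t$. Almost surely, for every rational $\lambda\geq 0$, the equality $H_{s'}(y>\lambda)=0$ implies $H_t(y>\lambda)=0$. Letting $\lambda\downarrow y^*$ proves the second claim.
\end{proof}

The second lemma deals with the top level.

\begin{lemma}\label{top}
Let $\Lambda\subset(0,T)\times E$ be Borel, and let $g\ge0$ be an $(\cF_t)$-progressively measurable process. Suppose that for each $t\in(0,T)$ we have $\int_0^tg_s\,ds\ge1$, $\Pi_\nu$-a.e.\ on $\{\xi_t\in\Lambda_t\}$. Then the superprocess $X$ over $\xi$ satisfies
$$\PP_\nu\Big(\int_0^TX_t(\Lambda_t)\,dt>0\Big)\le\Pi_\nu\Big[\int_0^Tg_t^2\,dt\Big].$$
\end{lemma}

\begin{proof}
We may assume that the right side is finite. Fix $\theta>0$ and let $u$ be given by Lemma \ref{standard}(ii) for $f=\theta\ind_\Lambda$. Abbreviate $u_t=u(t,\xi_t)$ and $f_t=f(t,\xi_t)$, and set
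$$D_t:=\int_t^T(f_s-u_s^2)\,ds,\qquad h_t:=\Big(1-\int_0^tg_s\,ds\Big)^+ .$$
The Markov property gives $\Pi_z[D_t\mid\cF_t]=u_t$. Both $D$ and $h$ are absolutely continuous $\Pi_\nu$-a.e., with $h_0=1$ and $D_T=0$. Integrating the derivative of $h^2D$, we find
$$D_0=\int_0^Th_t^2(f_t-u_t^2)\,dt+\int_0^T2h_tg_tD_t\,dt .$$
Here $D$ is bounded and $\int_0^T2h_tg_t\,dt\le1$. So we may take expectations and replace $D_t$ by $u_t$ in the last integral. By hypothesis, $h_tf_t=0$ $\Pi_\nu$-a.e.\ for each $t$. Therefore
$$\nu(u(0,\cdot))=\Pi_\nu\Big[\int_0^T\big(2g_th_tu_t-h_t^2u_t^2\big)\,dt\Big]\le\Pi_\nu\Big[\int_0^Tg_t^2\,dt\Big].$$
This bound does not depend on $\theta$. The probability in the lemma is the limit of $1-e^{-\nu(u(0,\cdot))}$ as $\theta\to\infty$, and the result follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{weights}]
For $I\in\cI$ and $0\le j\le k$, put
$$\tau_j(I):=\tau(I)+j|I|/k,$$
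so that $\tau_k(I)=\ell(I)-|I|$. Let $y^0_I:=y_I$. For $1\le j\le k-1$, let $y_I^j$ be the essential supremum of $y_I^{j-1}$ with respect to the measure $Y^j_{\tau_j(I)}$. Thus $y^j_I$ is a functional of the path of $Y^j$ up to time $\tau_j(I)$.

We claim that for $0\le j\le k-1$, $\nu\in E_j$ and $t\in(0,T)$,
\begin{align}
&\QQ^j_\nu\big[(y_I^j)^2\big]\le(k/|I|)^j\,\Pi_{\bar\nu}\big[y_I^2\big],\label{claim1}\\
&\sum_{I\ni t}y^j_I\ge1\qquad\QQ^j_\nu\text{-a.s. on }\{\bar Y^j_t(O_t)>0\}.\label{claim2}
\end{align}
For $j=0$, \eqref{claim1} is an equality and \eqref{claim2} is \eqref{admissible}. Assume that both hold for $j-1$. Lemma \ref{lift}, applied to $\xi=Y^{j-1}$, gives
$$\QQ^j_\nu\big[(y^j_I)^2\big]\le\frac k{|I|}\int\QQ^{j-1}_z\big[(y_I^{j-1})^2\big]\,\nu(dz),$$
and \eqref{claim1} follows from the definition of $\bar\nu$.

To prove \eqref{claim2}, fix $t$ and note that $\tau_j(I)<t$ whenever $t\in I$. The paths of $Y^{j-1}$ that violate \eqref{claim2} at time $t$ form a set in $\cF_t$, which is null for $\int\QQ_z^{j-1}\nu(dz)$. By Lemma \ref{hist}(i), $Y^j_t$ almost surely gives this set no mass. By Lemma \ref{lift}, almost surely, $Y^j_t$-almost every path $\omega$ also satisfies $y_I^{j-1}(\omega)\le y_I^j$ for all $I\ni t$. Now
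$$\bar Y^j_t(O_t)=\int\overline{\pi_{j-1}(\omega_t)}(O_t)\,Y^j_t(d\omega).$$
If this is positive, the integrand is positive at some path $\omega$ outside the two exceptional sets. For that path, $1\le\sum_{I\ni t}y_I^{j-1}(\omega)\le\sum_{I\ni t}y^j_I$. The claim is proved.

It remains to treat level $k$. Let $J_I:=(\tau_{k-1}(I),\tau_k(I)]$, an interval of length $|I|/k$, and define
$$g_s:=2\sup_{I\in\cI}\frac k{|I|}\,y_I^{k-1}\,\ind_{J_I}(s).$$
This process is progressively measurable for the filtration of $Y^{k-1}$. If $t\in I$ and $s\in J_I$, then $|I|\le t-s<3|I|$. For given $s$ and $t$, at most two dyadic intervals containing $t$ have such a length. Hence
\begin{equation}\label{pay}
\int_0^tg_s\,ds\ge\sum_{I\ni t}\frac k{|I|}\,y_I^{k-1}\,|J_I|=\sum_{I\ni t}y_I^{k-1}.
\end{equation}
On the other hand, bounding a supremum of squares by their sum gives
\begin{equation}\label{cost}
\int_0^Tg_s^2\,ds\le4\sum_{I\in\cI}\frac k{|I|}\,(y_I^{k-1})^2 .
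\end{equation}

Let $X'$ be the superprocess over $Y^{k-1}$ started from the image of $\mu$ under $\iota_{k-1}$. We may take $X^k=(\pi_{k-1})_*X'$. Consider the open set
$$\Lambda:=\big\{(t,z):\overline{\pi_{k-1}(z)}(O_t)>0\big\}.$$
Suppose that $\cG$ meets $O$. Since $O$ is open, there are a time $t$ and an open ball $U$ with closure in $O_t$ such that $\bar X_t(U)>0$. By \eqref{lsc}, $\bar X_s(O_s)\ge\bar X_s(U)>0$ for all $s$ near $t$. Consequently $\int_0^TX'_s(\Lambda_s)\,ds>0$.

By \eqref{claim2} and \eqref{pay}, Lemma \ref{top} applies to $X'$, $\Lambda$ and $g$. Together with \eqref{cost} and \eqref{claim1}, it gives the stated bound.
\end{proof}

We can now prove the theorem. The argument has four steps.

\noindent Step 1. We enclose $A$ in an open set $O$ on which a truncated equilibrium potential is large.

\noindent Step 2. We turn this potential into weights that satisfy \eqref{admissible}.

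\noindent Step 3. We estimate the weights and obtain the upper bound from Proposition \ref{weights}.

\noindent Step 4. We obtain the lower bound from Lemma \ref{twopoint}.

\begin{proof}[Proof of Theorem \ref{thgraph}]
Let $\gamma:=d-2k$, and assume that $A$ is nonempty. Fix $n_0\ge0$ with $2^{-n_0}\le a/12$.

\medskip\noindent\textbf{Step 1.} For $N\ge n_0$, consider the continuous kernel
$$G_N(z,z'):=\sum_{n=n_0}^Nr_n^{-\gamma}\Big(1-\frac{\varrho(z,z')}{r_n}\Big)^+$$
and its energy $e_N(\sigma):=\iint G_N\,d\sigma\,d\sigma$. By Lemma \ref{energy}(i),
\begin{equation}\label{eN}
e_N(\sigma)\ge\frac12\sum_{n=n_0}^Nr_n^{-\gamma}q_\sigma(r_n/2)\ge c\sum_{n=n_0}^Nr_n^{-\gamma}q_\sigma(14r_n).
\end{equation}
Let $\sigma_N$ minimize $e_N$ among the probability measures on $A$, and put $e_N^*:=e_N(\sigma_N)>0$. The numbers $e_N^*$ increase to a limit $e^*\le\infty$. If $\sigma_\infty$ is a weak limit point of $(\sigma_N)$, then $e_M(\sigma_\infty)\le e^*$ for every $M$. By \eqref{eN} and Lemma \ref{energy}(ii), $\cE_\gamma(\sigma_\infty)\le Ce^*$. Thus
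\begin{equation}\label{limitcap}
\lim_{N\to\infty}1/e_N^*\le C\Cp_\gamma(A).
\end{equation}

Fix $N$, and write $\sigma=\sigma_N$, $e=e_N^*$ and $U(z)=\int G_N(z,z')\,\sigma(dz')$. For $z\in A$, the function $\eta\mapsto e_N((1-\eta)\sigma+\eta\delta_z)$ on $[0,1]$ is minimal at $\eta=0$. Its derivative there is $2(U(z)-e)$, so $U\ge e$ on $A$. It follows that
$$O:=\{z\in(a/2,b+1)\times\R^d:U(z)>e/2\}$$
is an open set containing $A$.

\medskip\noindent\textbf{Step 2.} Let $\cI_n$ be the set of dyadic intervals of generation $n$ that meet $(a/2,b+1)$, and let $\cI:=\bigcup_{n\ge n_0}\cI_n$. By the choice of $n_0$, we have $\tau(I)\ge a/4$ for all $I\in\cI$. For $n_0\le n\le N$ and $I\in\cI_n$, set
$$\varphi_I(x):=\frac2e\,r_n^{-\gamma}\,\sigma\big\{z:\varrho(z,(\ell(I),x))\le7r_n\big\},\qquad x\in\R^d.$$

For $I\in\cI_l$ and $n_0\le n\le l$, let $I^{(n)}$ be the interval of $\cI_n$ containing $I$. Let $\Gamma_{l,I}$ be the whole path space and, for $n<l$, let
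$$\Gamma_{n,I}:=\Big\{\big|W_{\tau(I)}-W_{\tau(I^{(l-1)})}\big|>2^{-(n+l)/4}\Big\}.$$
The time difference $\tau(I)-\tau(I^{(l-1)})$ equals $2\cdot2^{-l}$ or $3\cdot2^{-l}$. Hence $\Gamma_{n,I}\in\cF_{\tau(I)}$ and
\begin{equation}\label{kappa}
\Pi_x(\Gamma_{n,I})\le\kappa_{l-n},
\end{equation}
where $\kappa_0:=1$ and $\kappa_i:=\Pi_0(\sqrt3\,|W_1|>2^{i/4})$ for $i\ge1$. The sequence $(\kappa_i)$ decays faster than any geometric sequence. Our weights are
$$y_I:=\sum_{n=n_0}^{l\wedge N}\varphi_{I^{(n)}}(W_{\tau(I)})\,\ind_{\Gamma_{n,I}},\qquad I\in\cI_l .$$

To check \eqref{admissible}, fix $t\in(a/2,b+1)$ and let $I_l$ be the interval of $\cI_l$ containing $t$. Then $\tau(I_l)\uparrow t$. For $n_0\le n\le N$, let $l(n)$ be the largest $l\ge n$ such that $\Gamma_{n,I_l}$ occurs. It is almost surely finite, by \eqref{kappa} and the Borel--Cantelli lemma. None of the later events occurs, so
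$$\big|W_t-W_{\tau(I_{l(n)})}\big|\le\sum_{l>n}2^{-(n+l)/4}=\frac{r_n}{2^{1/4}-1}<6r_n .$$
Also $|t-\ell(I_n)|^{1/2}\le r_n$. The triangle inequality for $\varrho$ now gives
\begin{align*}
\sum_{l\ge n_0}y_{I_l}&\ge\sum_{n=n_0}^N\varphi_{I_n}\big(W_{\tau(I_{l(n)})}\big)\\
&\ge\frac2e\sum_{n=n_0}^Nr_n^{-\gamma}\,\sigma\{z:\varrho(z,(t,W_t))\le r_n\}\ \ge\ \frac2e\,U(t,W_t).
\end{align*}
The right side exceeds $1$ when $(t,W_t)\in O$.

\medskip\noindent\textbf{Step 3.} For $s\ge a/4$, the distribution of $W_s$ under $\Pi_{\bar\mu}$ has a density bounded by a constant. If $I\in\cI_l$ and $n<l$, the increment that defines $\Gamma_{n,I}$ is independent of $W_{\tau(I^{(l-1)})}$. Integrating first over this position and then over the increment, we get
$$\Pi_{\bar\mu}\big[\varphi_{I^{(n)}}(W_{\tau(I)})^2\,\ind_{\Gamma_{n,I}}\big]\le C\kappa_{l-n}\,\|\varphi_{I^{(n)}}\|_2^2 ,$$
where $\|\cdot\|_2$ is the norm of $L^2(\R^d)$. The same bound holds for $n=l$. The Cauchy--Schwarz inequality, with $\sum_{n\le l}2^{-(l-n)}\le2$, yields
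$$\Pi_{\bar\mu}[y_I^2]\le C\sum_{n=n_0}^{l\wedge N}2^{l-n}\kappa_{l-n}\,\|\varphi_{I^{(n)}}\|_2^2 .$$
Each $J\in\cI_n$ contains at most $2^{l-n}$ intervals of $\cI_l$. Therefore
\begin{equation}\label{total}
\sum_{I\in\cI}|I|^{-k}\,\Pi_{\bar\mu}[y_I^2]\le C\Big(\sum_{i\ge0}2^{(k+2)i}\kappa_i\Big)\sum_{n=n_0}^Nr_n^{-2k}\sum_{J\in\cI_n}\|\varphi_J\|_2^2 ,
\end{equation}
and the series in parentheses converges.

Write $\varphi_J(x)^2$ as an integral with respect to $\sigma(dz)\sigma(dz')$. A pair $(z,z')$ contributes only if $\varrho(z,z')\le14r_n$. It then contributes for at most $99$ intervals $J\in\cI_n$, and for a set of points $x$ of volume at most $Cr_n^d$. Hence
$$\sum_{J\in\cI_n}\|\varphi_J\|_2^2\le\frac C{e^2}\,r_n^{d-2\gamma}\,q_\sigma(14r_n).$$
Since $d-2k-2\gamma=-\gamma$, Proposition \ref{weights}, \eqref{total} and \eqref{eN} give
$$\PP(\cG\cap A\neq\emptyset)\le\PP(\cG\cap O\neq\emptyset)\le\frac C{e^2}\sum_{n=n_0}^Nr_n^{-\gamma}q_\sigma(14r_n)\le\frac C{e_N^*}.$$
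The constant depends on neither $N$ nor $A$. The upper bound follows from \eqref{limitcap}.

\medskip\noindent\textbf{Step 4.} We may assume that $\Cp_\gamma(A)>0$. Let $\sigma$ now be any probability measure on $A$ with $\cE_\gamma(\sigma)<\infty$, and put $Z_\varepsilon:=\int\bar X^\varepsilon(z)\,\sigma(dz)$. By \eqref{mean} and Lemma \ref{twopoint},
$$\EE[Z_\varepsilon]\ge c_0:=\inf_{t\in[a,b+1],\,x\in B(L)}\bar\mu(p_t(\cdot-x))>0,\qquad\EE[Z_\varepsilon^2]\le C\cE_\gamma(\sigma).$$
The Paley--Zygmund inequality gives $\PP(Z_\varepsilon\ge c_0/2)\ge c/\cE_\gamma(\sigma)$ for all $\varepsilon\in(0,1]$. Consequently,
\begin{equation}\label{PZ}
\PP\Big(\limsup_{n\to\infty}Z_{1/n}>0\Big)\ge\frac c{\cE_\gamma(\sigma)} .
\end{equation}
If $\cG\cap A=\emptyset$, then by compactness there is a random $\delta>0$ such that $\operatorname{dist}(x,S_t)\ge\delta$ for all $(t,x)\in A$. In that case
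\begin{equation}\label{vanish}
Z_\varepsilon\le\sup_{|y|\ge\delta}p_\varepsilon(y)\int|\bar X_t|\,\sigma(dt,dx).
\end{equation}
The integral has mean $|\bar\mu|$ and is almost surely finite, so $Z_\varepsilon\to0$ as $\varepsilon\to0$. Thus \eqref{PZ} implies $\PP(\cG\cap A\neq\emptyset)\ge c/\cE_\gamma(\sigma)$. Taking the supremum over $\sigma$ gives the lower bound.
\end{proof}

\section{Proof of Theorem \ref{thspace}}\label{secspace}

Both estimates come from product sets. Step 1 treats $\{t\}\times F$, where we must distinguish $S_t$ from the section of $\cG$ at time $t$. Step 2 computes the capacity of $[a,b]\times F$.

\begin{proof}[Proof of Theorem \ref{thspace}]
Let $\gamma:=d-2k$.

\medskip\noindent\textbf{Step 1.} The set $A=\{t\}\times F$ has capacity $\Cp_\gamma(F)$. Since $\{t\}\times S_t\subset\cG$, Theorem \ref{thgraph} gives the upper bound for $\PP(S_t\cap F\neq\emptyset)$.

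For this choice of $A$, the estimate \eqref{vanish} holds as soon as the closed set $S_t$ misses the compact set $F$. So \eqref{PZ} gives the lower bound.

\medskip\noindent\textbf{Step 2.} The range $\cR([a,b])$ meets $F$ exactly when $\cG$ meets $[a,b]\times F$. By Theorem \ref{thgraph}, it is enough to show that
\begin{equation}\label{cyl}
\Cp_\gamma([a,b]\times F)\asymp\Cp_{\gamma-2}(F).
\end{equation}

Let $\sigma'$ be a probability measure on $F$, and let $\sigma$ be the product of the uniform law on $[a,b]$ with $\sigma'$. Then $q_\sigma(r)\le Cr^2q_{\sigma'}(r)$. Lemma \ref{energy}(ii) gives $\cE_\gamma(\sigma)\le C\cE_{\gamma-2}(\sigma')$, which is the lower bound in \eqref{cyl}.

Conversely, let $\sigma$ be a probability measure on $[a,b]\times F$, with spatial marginal $\sigma'$. For $r\le1$, tile $\R^d$ by cubes $Q$ of diameter $r$, and cover $[a,b]$ by at most $Cr^{-2}$ disjoint intervals $J$ of length $r^2$. By \eqref{boxes} and the Cauchy--Schwarz inequality,
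$$q_{\sigma'}(r)\le C\sum_Q\sigma'(Q)^2\le Cr^{-2}\sum_{J,Q}\sigma(J\times Q)^2\le Cr^{-2}q_\sigma(r).$$
Lemma \ref{energy}(ii) gives $\cE_{\gamma-2}(\sigma')\le C\cE_\gamma(\sigma)$, which is the upper bound in \eqref{cyl}.
\end{proof}

\section{Proof of Theorem \ref{thdim}}\label{secdim}

The proof has three steps. In Step 1 we bound $\dim\cR(D)$ from above by a covering argument based on Theorem \ref{thgraph}. In Step 2 we bound it from below by the energy method; see \cite[Chapter 4]{MP} for this method and for Frostman's lemma. Step 3 deals with $S_t$ and the whole range.

\begin{proof}[Proof of Theorem \ref{thdim}]
Let $\gamma:=d-2k$, and choose $0<a<b$ with $D\subset[a,b]$.

\medskip\noindent\textbf{Step 1.} The bound $\dim\cR(D)\le d$ is trivial, so we may assume $\gamma>0$. Fix $L>0$, $\beta>\dim D$ and $\eta>0$. Cover $D$ by closed intervals $J_i\subset[a,b]$ of lengths $\delta_i\in(0,1]$ with $\sum_i\delta_i^\beta\le\eta$. For each $i$, cover $B(L)$ by at most $C\delta_i^{-d/2}$ closed cubes $Q\subset B(L+1)$ of diameter $\delta_i^{1/2}$.

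The set $J_i\times Q$ has $\varrho$-diameter $\delta_i^{1/2}$, so its capacity is at most $\delta_i^{\gamma/2}$. By Theorem \ref{thgraph},
$$\EE\Big[\sum_{i,Q}(\operatorname{diam}Q)^{2k+2\beta}\,\ind_{\{\cG\cap(J_i\times Q)\ne\emptyset\}}\Big]\le C\sum_i\delta_i^{-d/2+k+\beta+\gamma/2}=C\sum_i\delta_i^\beta\le C\eta .$$
The cubes counted on the left cover $\cR(D)\cap B(L)$. Taking $\eta=2^{-n}$ for $n\ge1$, we see that this set almost surely has zero $(2k+2\beta)$-dimensional Hausdorff measure. Letting $L\to\infty$ and $\beta\downarrow\dim D$ gives the upper bound.

\medskip\noindent\textbf{Step 2.} Let $0\le\beta\le\gamma^+/2$, with either $\beta=0$ or $\beta<\dim D$. By Frostman's lemma there is a probability measure $m$ on $D$ such that
$$\iint|t-s|^{-\beta}\,m(ds)m(dt)<\infty ;$$
when $\beta=0$, any probability measure on $D$ will do. The random measure $\Theta:=\int\bar X_t\,m(dt)$ is almost surely finite and is carried by the closed set $\cR(D)$.

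By \eqref{mean} and the Markov property, $|\bar X_t|$ is a nonnegative martingale. Hence, for each $t\in D$, we have $\bar X_t\neq0$ almost surely on $\{\bar X_{\max D}\ne0\}$. By Fubini's theorem, $\Theta\neq0$ almost surely on this event.

Let $U$ be an open ball and let $0<\theta<d\wedge(2k+2\beta)$. As $\varepsilon\to0$, the measures with densities $\int\bar X^\varepsilon(t,\cdot)\,m(dt)$ converge weakly to $\Theta$. Lower semicontinuity, Fatou's lemma and Lemma \ref{twopoint} give
\begin{align*}
&\EE\Big[\int_U\int_U\frac{\Theta(dx)\Theta(dy)}{|x-y|^\theta}\Big]\\
&\qquad\le C\iint m(ds)m(dt)\int_U\int_U\frac{K_\gamma\big(\varrho((s,x),(t,y))\big)}{|x-y|^\theta}\,dx\,dy .
\end{align*}
If $\gamma\le0$, the numerator is at most $1+\log^+(1/|x-y|)$. If $\gamma>0$, it is at most $1+|t-s|^{-\beta}|x-y|^{2\beta-\gamma}$, and $\theta+\gamma-2\beta<d$. In both cases the right side is finite.

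On $\{\Theta\ne0\}$, some ball about the origin with integer radius has positive $\Theta$-measure. The energy method then gives $\dim\cR(D)\ge\theta$ almost surely on this event. The lower bound follows by letting $\theta\uparrow d\wedge(2k+2\beta)$ and $\beta\uparrow(\dim D)\wedge(\gamma^+/2)$.

\medskip\noindent\textbf{Step 3.} Take $D=\{t\}$. Then $S_t\subset\cR(D)$, and the measure $\Theta=\bar X_t$ of Step 2 is carried by $S_t$. So $\dim S_t=d\wedge2k$ almost surely on $\{\bar X_t\ne0\}$.

Finally, $\cR((0,\infty))$ is the union of the sets $\cR([q/2,q])$ over rational $q>0$. By Step 1 its dimension is at most $d\wedge(2k+2)$. Since $\bar\mu\neq0$, \eqref{lsc} shows that almost surely $\bar X_q\ne0$ for some rational $q>0$. Step 2, applied to the countably many intervals $[q/2,q]$, gives the matching lower bound.
\end{proof}

\end{document}
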